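\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\advance\textwidth30mm \advance\hoffset-14mm
\advance\textheight30mm \advance\voffset-18mm
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand\sign{\operatorname{sign}}
\newcommand\Cdot{{\mskip2mu\cdot\mskip2mu}}
\newcommand\PW{\mathit{PW}}

\begin{document}

\title[The Nikolskii extremal function: a short proof]
{The Equations of the Nikolskii Extremal Function: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi(|\Cdot|)$ be the radial function on which the sharp Nikolskii
constant in $\PW_1^1(\mathbb R^d)$ is attained. Gorbachev, and independently
Gon\c calves, Radchenko and Ramos, showed that for every $d\ge1$ the function
$\varphi$ splits into two entire factors that obey a quadratic functional
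identity and linear differential equations of second order. We give a short
proof of this theorem, with all of Gorbachev's explicit coefficients. The
identity comes from a single test function, the same for odd and even $d$. The
residual of the differential equation then vanishes by Cauchy's estimates and
the definition of exponential type. The proof needs no growth estimates for
the factors, no Phragm\'en--Lindel\"of principle, and no asymptotics of the
zeros.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem and the extremal function}
Fix $d\in\mathbb N$, and write $\PW_1^1(\mathbb R^d)$ for the space of entire
functions of spherical exponential type at most~$1$ that are integrable on
$\mathbb R^d$. The sharp Nikolskii constant $\mathcal C_d$ is given by
\[
\mathcal C_d^{-1}=\inf\{\|f\|_1\colon f\in\PW_1^1(\mathbb R^d),\ f(0)=1\}.
\]
Exactly one radial function $\varphi(|\Cdot|)$ attains the infimum. Its profile
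$\varphi$ is entire, has exponential type exactly~$1$, satisfies
$x^{d-1}\varphi\in L^1(\mathbb R)$, and
\begin{equation}\label{product}
\varphi(z)=\prod_{k=1}^\infty\Bigl(1-\frac{z^2}{\tau_k^2}\Bigr),\qquad
0<\tau_1<\tau_2<\ldots,\qquad \sum_{k=1}^\infty\tau_k^{-2}<\infty.
\end{equation}

\subsection{Extremality condition}
Put $a_d=(2v_d\mathcal C_d)^{-1}$, where $v_d$ is the volume of the unit ball
of $\mathbb R^d$, and let $\sigma=\sign\varphi$ on $\mathbb R$. The first
variation of the norm gives
\begin{equation}\label{extremality}
\int_{\mathbb R}\sigma(x)g(x)|x|^{d-1}\,dx=\frac{4a_d}{d}\,g(0)
\end{equation}
for all entire $g$ of exponential type at most~$1$ with
$x^{d-1}g\in L^1(\mathbb R)$. (The variation is taken along even $g$; for odd
$g$ both sides are zero.)

These facts are standard; see \cite{Da21} and \cite[Section~2]{GRR26}. They are
the common starting point of the known proofs, and we assume nothing else about
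$\varphi$. The statements about the type and the zeros are quickly recalled. If
the type were less than~$1$, a dilation would lower the norm. If $w$ were a
nonreal or multiple zero, then $g=z^2\varphi/((z-w)(z-\bar w))$ would have
$g(0)=0$ and $\sigma g\ge0$, against \eqref{extremality}. Hadamard's theorem
then gives \eqref{product}.

\subsection{Known proofs}
Theorem~\ref{thm-main} below was proved for $d=1$ by Bondarenko,
Ortega-Cerd\`a, Radchenko and Seip \cite{Bo25}, and for odd $d$ by Gorbachev
\cite{Go26a}. We know of two proofs that cover all dimensions.

Gorbachev \cite{Go26b} derives the functional identity from a spectral gap for
the distributional boundary values of a modified Cauchy transform. This leaves
a polynomial defect, which is removed by the Plancherel--P\'olya inequality.
For the differential equation he bounds the growth of the two factors of
$\varphi$, applies a lemma on the logarithmic derivative, and finds the leading
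term by Sturm comparison with the asymptotics $\tau_k\sim\pi k$.

Gon\c calves, Radchenko and Ramos \cite{GRR26} reach the same equations, with
the coefficients expressed through the Taylor series of $1/\varphi$ and
$1/\varphi^2$. They pass from \eqref{extremality} to a summation formula, then
to an interpolation formula, and then, separately for each parity of~$d$, to an
expansion of $1/\varphi$. For the differential equation they use Lindel\"of's
theorem on the type of a canonical product, the theorem on entire quotients of
functions of exponential type, the Phragm\'en--Lindel\"of principle, an
induction on coefficients in a third-order equation, and the density theorem
for zeros in the Cartwright class.

The proof below uses none of these theorems and no interpolation formula.
Beyond first courses in complex and Fourier analysis, it relies only on
Bernstein's inequality \cite[Theorem~11.3.3]{Boas}:
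\begin{equation}\label{Bernstein}
\|f'\|_1\le\|f\|_1,\qquad f\in\PW_1^1(\mathbb R).
\end{equation}

\subsection{Main result}
We keep the notation of \cite{Go26b}. Write $d-1=2N+\epsilon$ with
$\epsilon\in\{0,1\}$, and let
\[
\tilde\sigma(x)=(\sign x)^\epsilon\sigma(x),\qquad\text{so that}\qquad
|x|^{d-1}\sigma(x)=x^{d-1}\tilde\sigma(x).
\]
The Fourier transform is $\widehat f(t)=\int_{\mathbb R}f(x)e^{-itx}\,dx$. By
Lemma~\ref{lem-local} below, there are real numbers $p_n$ such that, as
distributions on $(-1,1)$,
\begin{equation}\label{def-P}
2^{1-\epsilon}i^\epsilon\,\widehat{\tilde\sigma}(t)
=\sum_{n=0}^Np_nt^{2n+\epsilon},\qquad
p_N=(-1)^N2^{1-\epsilon}\,\frac{4a_d}{d!}.
\end{equation}
They determine an even polynomial of degree at most $d$,
\begin{equation}\label{def-R}
R_d(z)=\frac\epsilon2\,z^{d}
+2^{\epsilon-3}\sum_{n=0}^N(-1)^n(2n+\epsilon+1)!\,p_nz^{2(N-n)}
=\sum_{j=0}^{N+\epsilon}r_jz^{2j},
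\end{equation}
with $r_0=a_d$. A second polynomial is built from alternating sums over the
zeros:
\begin{equation}\label{def-K}
K_d(z)=\frac14\,z^{d+1}
+2\sum_{n=0}^N\biggl(\sum_{j=0}^nr_j\lambda_{n-j}\biggr)z^{2n+\epsilon},\qquad
\lambda_q=\sum_{k=1}^\infty\frac{(-1)^k}{\tau_k^{2q+\epsilon+1}}.
\end{equation}

The factorization $\varphi=\Phi_1\Phi_2$ is given by
\begin{equation}\label{def-Phi}
\begin{aligned}
\Phi_1(z)&=\prod_{k=1}^\infty\Bigl(1+(-1)^k\frac z{\tau_k}\Bigr),&\quad
\Phi_2(z)&=\Phi_1(-z)&\quad&(d\text{ odd}),\\
\Phi_1(z)&=\prod_{k=1}^\infty\Bigl(1-\frac{z^2}{\tau_{2k-1}^2}\Bigr),&
\Phi_2(z)&=\prod_{k=1}^\infty\Bigl(1-\frac{z^2}{\tau_{2k}^2}\Bigr)
&&(d\text{ even}).
\end{aligned}
\end{equation}
On $\Omega=\mathbb C\setminus(-\infty,0]$, with the principal logarithm, let
\[
h_d(z)=\frac\epsilon2\log z-\sum_{j=0}^N\frac{r_j}{d-2j}\,z^{2j-d},\qquad
\tilde\Phi_1=e^{-h_d}\Phi_1,\qquad \tilde\Phi_2=e^{h_d}\Phi_2.
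\]
Thus $h_d'=R_d/z^{d+1}$. The following statement is \cite[Theorem~1]{Go26b}.

\begin{thm}\label{thm-main}
Let $d\ge1$.

\textup{(a)} Everywhere in $\mathbb C$,
\begin{equation}\label{FE}
z^{d+1}\bigl(\Phi_1'\Phi_2-\Phi_1\Phi_2'\bigr)-2R_d\Phi_1\Phi_2=-2a_d.
\end{equation}

\textup{(b)} In $\Omega$, the pair $\tilde\Phi_1$, $\tilde\Phi_2$ is a
fundamental system for the equation
\begin{equation}\label{ODE}
y''+\frac{d+1}{z}\,y'
+\Bigl(\frac{K_d(z)}{z^{d+1}}-\frac{R_d(z)^2}{z^{2d+2}}\Bigr)y=0,
\end{equation}
with Wronskian
\begin{equation}\label{Wronskian}
W=\tilde\Phi_1\tilde\Phi_2'-\tilde\Phi_1'\tilde\Phi_2=\frac{2a_d}{z^{d+1}}.
\end{equation}
In terms of the entire factors, the equation takes the equivalent form
\begin{equation}\label{system}
\begin{cases}
z^{d+1}\Phi_1''+\bigl((d+1)z^d-2R_d\bigr)\Phi_1'+\bigl(K_d-R_d'\bigr)\Phi_1=0,\\
z^{d+1}\Phi_2''+\bigl((d+1)z^d+2R_d\bigr)\Phi_2'+\bigl(K_d+R_d'\bigr)\Phi_2=0.
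\end{cases}
\end{equation}
\end{thm}

\subsection{Outline of the proof of Theorem~\ref{thm-main}}
Condition \eqref{extremality} evaluates $\int\tilde\sigma f$ when
$f\in\PW_1^1(\mathbb R)$ is divisible by $x^{d-1}$. By linear algebra, for
\emph{every} $f\in\PW_1^1(\mathbb R)$ this integral is a fixed combination of
$f(0),\ldots,f^{(d-1)}(0)$. We may therefore take
\[
f(x)=\frac{\partial}{\partial x}\,\frac{x^d\varphi(x)-z^d\varphi(z)}{x-z},
\]
and the resulting equality is already \eqref{FE}.

For part~(b), we substitute $\tilde\Phi_j$ into \eqref{ODE} and divide by
$\tilde\Phi_j$. By part~(a), the residual $D$ does not depend on $j$, and it is
entire. Crude bounds on circles that avoid the zeros show that $D$ is a
polynomial. Since $\varphi$ has type~$1$, this polynomial tends to zero along
an unbounded sequence on the imaginary axis. So $D=0$, and all coefficients of
$K_d$ are verified at once.

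Several ingredients come from earlier work. Integration by parts in
\eqref{extremality}, the use of a difference quotient (a different one, in the
interpolation formula), and the evaluation of the leading coefficient on the
imaginary axis occur in \cite{GRR26}, which is the closest work. Removing poles
by differentiating \eqref{FE} goes back to \cite{Bo25}. Averaging the two
equations and expanding at the origin is done in \cite{Go26b}. Difference
quotients are a classical tool in Gaussian quadrature, as are circles between
the poles in Cauchy's method of partial fractions. Our contribution is the
one-step derivation of \eqref{FE} in the larger test space, and the observation
that $D=0$ then follows from \eqref{product} and the value of the type alone.

\subsection{Organization of the paper}
Two lemmas in Section~\ref{sec-aux} explain the definitions of $R_d$ and $K_d$.
Parts (a) and (b) are proved in Sections~\ref{sec-a} and~\ref{sec-b}.

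\section{Auxiliary statements}\label{sec-aux}

\begin{lem}\label{lem-local}
There are numbers $\mu_0,\ldots,\mu_{d-1}$, with $\mu_{d-1}=4a_d/d$, such that
\begin{equation}\label{local}
\int_{\mathbb R}\tilde\sigma(x)f(x)\,dx
=\sum_{m=0}^{d-1}\mu_m\,\frac{f^{(m)}(0)}{m!},\qquad f\in\PW_1^1(\mathbb R).
\end{equation}
Moreover, \eqref{def-P} holds, and
\begin{equation}\label{R-mu}
4R_d(z)=2\epsilon z^d+\sum_{m=0}^{d-1}(m+1)\mu_mz^{d-1-m}.
\end{equation}
\end{lem}

\begin{proof}
If $f(0)=\ldots=f^{(d-1)}(0)=0$, then \eqref{extremality} with $g=f/z^{d-1}$
gives $\int\tilde\sigma f=0$. A linear functional that vanishes on the common
kernel of finitely many others is a linear combination of them, which proves
\eqref{local}. Taking $f=z^{d-1}\varphi$ in \eqref{local} and $g=\varphi$ in
\eqref{extremality}, we find $\mu_{d-1}=4a_d/d$.

The rest is a change of notation. For $f=\widehat\psi$ with
$\psi\in C_c^\infty((-1,1))$, we have $f^{(m)}(0)=\int(-it)^m\psi(t)\,dt$, so
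\eqref{local} says that
\[
\widehat{\tilde\sigma}(t)=\sum_{m=0}^{d-1}\mu_m\,\frac{(-it)^m}{m!}
\quad\text{on }(-1,1).
\]
Since $\tilde\sigma$ is real and has parity $(-1)^\epsilon$, the same is true
of $i^\epsilon\widehat{\tilde\sigma}$. Hence only the indices $m=2n+\epsilon$
contribute, and \eqref{def-P} holds with the real numbers $p_n$ determined by
\[
\mu_{2n+\epsilon}=2^{\epsilon-1}(-1)^n(2n+\epsilon)!\,p_n.
\]
This relation turns \eqref{def-R} into \eqref{R-mu}.
\end{proof}

The series $\sum\tau_k^{-2}$ and $\sum(-1)^k/\tau_k$ converge, so the products
\eqref{def-Phi} converge locally uniformly in the order written. Thus $\Phi_1$
and $\Phi_2$ are entire, their zero sets $Z_1$ and $Z_2$ are disjoint, and
\begin{equation}\label{def-L}
L_j(z):=\frac{\Phi_j'(z)}{\Phi_j(z)}
=\lim_{X\to\infty}\sum_{s\in Z_j,\ |s|<X}\frac1{z-s},\qquad j=1,2.
\end{equation}
Put $S=L_1+L_2=\varphi'/\varphi$ and $\Lambda=L_1-L_2$.

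\begin{lem}\label{lem-series}
Away from the points $\pm\tau_k$,
\begin{gather}
S(z)=\sum_{k=1}^\infty\frac{2z}{z^2-\tau_k^2},\qquad
S'(z)=-2\sum_{k=1}^\infty\frac{z^2+\tau_k^2}{(z^2-\tau_k^2)^2},
\label{S-series}\\
\Lambda(z)=2\lambda_0z^\epsilon+2z^{2+\epsilon}
\sum_{k=1}^\infty\frac{(-1)^k}{\tau_k^{1+\epsilon}(\tau_k^2-z^2)}.
\label{Lambda-series}
\end{gather}
Moreover, $K_d-R_d\Lambda=O(z^{d+1})$ as $z\to0$.
\end{lem}

\begin{proof}
Combine the terms with $s=\pm\tau_k$ in \eqref{def-L}. This gives
\eqref{S-series} and
\[
\Lambda(z)=2z^\epsilon\sum_{k=1}^\infty
\frac{(-1)^k\tau_k^{1-\epsilon}}{\tau_k^2-z^2}
=2z^\epsilon\sum_{k=1}^\infty\frac{(-1)^k}{\tau_k^{1+\epsilon}}
\Bigl(1+\frac{z^2}{\tau_k^2-z^2}\Bigr),
\]
which is \eqref{Lambda-series}. The series in \eqref{Lambda-series} converges
absolutely, and expanding its terms for $|z|<\tau_1$ yields
$\Lambda(z)=2\sum_{q\ge0}\lambda_qz^{2q+\epsilon}$. So the sum over $n$ in
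\eqref{def-K} consists of all Taylor terms of $R_d\Lambda$ of degree less than
$2N+2+\epsilon=d+1$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}~\textup{(a)}}\label{sec-a}

\subsection{The test function}
Fix $z\in\mathbb C\setminus\mathbb R$ and put
\[
G(x)=\frac{z^d\varphi(z)-x^d\varphi(x)}{z-x}
=\frac{z^d\varphi(z)}{z-x}-\frac{x}{z-x}\,f_0(x),\qquad
f_0(x)=x^{d-1}\varphi(x).
\]
The first expression shows that $G$, and hence $G'$, is entire of exponential
type at most~$1$. By \eqref{Bernstein}, both $f_0$ and $f_0'$ are integrable on
$\mathbb R$; in particular, $f_0(x)\to0$ as $x\to\pm\infty$. The function
$x/(z-x)$ and its derivative are bounded on $\mathbb R$. Therefore the second
expression shows that $G(x)\to0$ as $x\to\pm\infty$ and that
$G'\in\PW_1^1(\mathbb R)$.

\subsection{Two evaluations of one integral}
The step function $\tilde\sigma$ jumps by $2(-1)^k$ at $\tau_k$, by
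$2(-1)^{k+d}$ at $-\tau_k$, and by $2\epsilon$ at~$0$. Thus its jump is $-2$ at
the points of $Z_1$ and $2$ at the points of $Z_2$. At every
$s\in Z_1\cup Z_2\cup\{0\}$ we have $G(s)=z^d\varphi(z)/(z-s)$. Integrating by
parts over $(-X,X)$ and letting $X\to\infty$, we obtain from \eqref{def-L}
\begin{equation}\label{first}
\int_{\mathbb R}\tilde\sigma G'\,dx
=2z^d\varphi(z)\Bigl(\Lambda(z)-\frac\epsilon z\Bigr).
\end{equation}

On the other hand, $\varphi(0)=1$, so
\[
G(x)=\varphi(z)\sum_{m=0}^{d}z^{d-1-m}x^m-\frac{x^d}{z}+O(x^{d+1}),
\qquad x\to0.
\]
Formula \eqref{local} with $f=G'$, followed by \eqref{R-mu}, gives
\begin{equation}\label{second}
\begin{aligned}
\int_{\mathbb R}\tilde\sigma G'\,dx
&=\varphi(z)\sum_{m=0}^{d-1}(m+1)\mu_mz^{d-2-m}-\frac{d\mu_{d-1}}z\\
&=\frac{\bigl(4R_d(z)-2\epsilon z^d\bigr)\varphi(z)-4a_d}{z}.
\end{aligned}
\end{equation}
When \eqref{first} and \eqref{second} are equated, the terms with $\epsilon$
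cancel and we are left with
\begin{equation}\label{FE-short}
z^{d+1}\varphi\Lambda=2R_d\varphi-2a_d.
\end{equation}
Since $\varphi\Lambda=\Phi_1'\Phi_2-\Phi_1\Phi_2'$, this is \eqref{FE} for
nonreal $z$, and by continuity for all $z$.\qed

\section{Proof of Theorem \ref{thm-main}~\textup{(b)}}\label{sec-b}

\subsection{The residual $D$ is entire}
We have $W=\varphi\,(2h_d'-\Lambda)$, so \eqref{FE-short} gives
\eqref{Wronskian}. In particular, $\tilde\Phi_1$ and $\tilde\Phi_2$ are
linearly independent.

Let $D_j\tilde\Phi_j$ denote the left-hand side of \eqref{ODE} at
$y=\tilde\Phi_j$. From $\tilde\Phi_j'/\tilde\Phi_j=L_j+(-1)^jR_d/z^{d+1}$ we get
\begin{equation}\label{def-D}
D_j=L_j'+L_j^2+\frac{d+1}{z}\,L_j+\frac{K_d+(-1)^j(R_d'+2R_dL_j)}{z^{d+1}}.
\end{equation}
Then $z^{d+1}\Phi_jD_j$ is the left-hand side of the $j$th equation in
\eqref{system}. Hence both \eqref{ODE} and \eqref{system} amount to
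$D_1=D_2=0$.

By \eqref{def-D}, the function $D_j$ is meromorphic in $\mathbb C$ and has no
poles outside $Z_j\cup\{0\}$. By \eqref{Wronskian},
\[
\tilde\Phi_1\tilde\Phi_2\,(D_2-D_1)=W'+\frac{d+1}{z}\,W=0.
\]
So $D_1=D_2=:D$. As $Z_1\cap Z_2=\varnothing$, the only possible pole of $D$ is
the origin. Averaging \eqref{def-D} over $j=1,2$ gives
\begin{equation}\label{D-mean}
D=\frac{S'}2+\frac{S^2+\Lambda^2}4+\frac{d+1}{2z}\,S
+\frac{K_d-R_d\Lambda}{z^{d+1}}.
\end{equation}
By Lemma~\ref{lem-series}, each term is holomorphic at the origin. Thus $D$ is
entire.

\subsection{The residual is a polynomial}
We have $\tau_{n+1}^2-\tau_n^2\ge2$ for infinitely many $n$, since otherwise
$\tau_n^2=O(n)$ and $\sum\tau_n^{-2}$ would diverge. For such $n$ let
$\rho^2=(\tau_n^2+\tau_{n+1}^2)/2$. On the circle $|z|=\rho$, for every $k$,
\[
|z^2-\tau_k^2|\ge1,\qquad\text{hence}\qquad
\tau_k^2\le|z^2-\tau_k^2|+\rho^2\le(1+\rho^2)\,|z^2-\tau_k^2|.
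\]
Consequently $B:=\sum_k|z^2-\tau_k^2|^{-1}=O(\rho^2)$ on these circles, and
Lemma~\ref{lem-series} gives
\[
|S|\le2\rho B=O(\rho^3),\qquad |S'|\le2B+4\rho^2B^2=O(\rho^6),\qquad
\Lambda=O(\rho^5).
\]
By \eqref{D-mean}, $D=O(\rho^{10})$ on a sequence of circles with
$\rho\to\infty$. Cauchy's estimates show that $D$ is a polynomial.

\subsection{Vanishing of the residual}
For $y>0$, the product \eqref{product} shows that
$\varphi(iy)=\max_{|z|=y}|\varphi(z)|\ge1$. Put
\[
\gamma(y)=\frac{d}{dy}\log\varphi(iy)=\sum_{k=1}^\infty\frac{2y}{y^2+\tau_k^2}.
\]
By \eqref{S-series}, $S(iy)=-i\gamma(y)$ and $|S'(iy)|\le\gamma(y)/y$. Since
$\deg R_d\le d$ and $\varphi(iy)\ge1$, identity \eqref{FE-short} gives
$\Lambda(iy)=O(1/y)$. The leading term of $K_d$ is $z^{d+1}/4$, so
\eqref{D-mean} becomes
\begin{equation}\label{D-axis}
D(iy)=\frac{1-\gamma(y)^2}{4}+O\Bigl(\frac{1+\gamma(y)}{y}\Bigr),
\qquad y\to+\infty.
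\end{equation}

The statement that $\varphi$ has type exactly~$1$ means that
\[
\limsup_{y\to+\infty}\frac1y\int_0^y\gamma(t)\,dt=1.
\]
Hence, for any $\delta>0$, neither $\gamma\ge1+\delta$ nor $\gamma\le1-\delta$
can hold on a whole half-line $(Y,\infty)$. As $\gamma$ is continuous, there
are points $y_n\to+\infty$ with $\gamma(y_n)\to1$. By \eqref{D-axis},
$D(iy_n)\to0$. A polynomial that tends to zero along an unbounded sequence is
identically zero. Thus $D=0$, which proves \eqref{ODE} and \eqref{system}.\qed

\end{document}
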